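\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{setting}[thm]{Setting}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}

\begin{document}

\title[Anti-canonical maps and volumes]{Anti-canonical maps and volumes of weak $\bQ$-Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a canonical weak $\bQ$-Fano $3$-fold and let $m\geq4$. We prove that $|-mK_X|$ defines a birational map if $\lfloor m/3\rfloor\lceil 2m/3\rceil(-K_X^3)>2$. This condition is optimal for $m=4,5,6,7,8,10,11,13,14,17,20$.
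\end{abstract}

\maketitle

\section{Introduction}

The ground field is $\bC$, and our terminology follows \cite{KM}.

A \emph{weak $\bQ$-Fano variety} is a normal projective variety $X$ whose anti-canonical divisor is nef and big. We write $\varphi_{-m}$ for the map given by $|-mK_X|$. A basic problem in the explicit geometry of $3$-folds is to decide for which $m$ this map is birational, when $X$ has terminal or canonical singularities.

M.~Chen \cite{Chen11} proved birationality for $m\geq 3r_X+10$, where $r_X$ is the Cartier index of $K_X$. Chen and Jiang obtained the uniform bound $m\geq97$ in \cite{CJ16}, and the bound $m\geq52$ on a suitable birational model in \cite{CJ20}. Jiang and Zou \cite{JZ} proved that $m\geq59$ suffices on $X$ itself. In the known examples a large $m$ is needed only when the volume $-K_X^3$ is very small.

\begin{example}[{\cite[List 16.6]{IF00}}]\label{ex}
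Let $m\in\{4,5,6,7,8,10,11,13,14,17,20\}$. A general hypersurface
\[
X_{2m+2}\subset\bP(1,1,\lfloor m/3\rfloor,\lceil 2m/3\rceil,m+1)
\]
is a terminal $\bQ$-Fano $3$-fold of volume $2/(\lfloor m/3\rfloor\lceil 2m/3\rceil)$. Its map $\varphi_{-m}$ has degree $2$.
\end{example}

We show that no $3$-fold of larger volume behaves in this way. Put
\[
V_3=2,\qquad V_m=\frac{2}{\lfloor m/3\rfloor\,\lceil 2m/3\rceil}\quad(m\geq4).
\]
This sequence is decreasing.

\begin{thm}\label{main}
Let $X$ be a canonical weak $\bQ$-Fano $3$-fold and let $m\geq3$. If $-K_X^3>V_m$, then $\varphi_{-m}$ is birational.
\end{thm}

Together with Example~\ref{ex}, this determines the largest volume for which $\varphi_{-m}$ can fail to be birational in the following cases.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccccccccc}
m&4&5&6&7&8&10&11&13&14&17&20\\ \hline
-K_X^3&\frac23&\frac12&\frac14&\frac15&\frac16&\frac2{21}&\frac1{12}&\frac1{18}&\frac1{20}&\frac1{30}&\frac1{42}
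\end{array}
\]
Theorem~\ref{main} contains improvements of the main theorems of \cite{JZ} and \cite{Chen11}.

\begin{cor}\label{cor}
Let $X$ be a canonical weak $\bQ$-Fano $3$-fold.
\begin{enumerate}
\item $\varphi_{-m}$ is birational for all $m\geq55$.
\item $\varphi_{-m}$ is birational for all $m\geq3\sqrt{r_X}+1$. This is optimal for $r_X=2,4,6,12,20,30,42$.
\end{enumerate}
\end{cor}

\begin{remark}
We do not claim that $V_m$ is optimal for the values of $m$ missing from the table. In particular, the theorem is not sharp for the very smallest volumes. It gives $m\geq33$ once $-K_X^3>\frac1{121}$, but only $m\geq55$ for $X_{66}\subset\bP(1,5,6,22,33)$, where the true bound is $33$.
\end{remark}

As in \cite{Chen11,CJ16,CJ20,JZ}, we begin by restricting to a surface $T$ of a pencil. Reider's method then gives a curve $C\subset T$ of small degree through two points that are not separated. We need lower bounds for the degrees of $T$ and $C$ in terms of the volume. The bound for $T$ is the following.

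\begin{thm}[see Theorem~\ref{surface}]
Let $X$ be a $\bQ$-factorial terminal weak $\bQ$-Fano $3$-fold and let $S$ be a general member of a pencil on $X$. Then $K_X^2\cdot S\geq\min\{-K_X^3,\frac12\}$.
\end{thm}

The pencil supplied by the Riemann--Roch formula is usually not good enough for a sharp result. The main step of the proof replaces it by a better one, which is constructed one order of tangency at a time along $C$.

Section~\ref{s2} collects numerical facts. Section~\ref{s3} gives criteria for separating two points. Section~\ref{s4} bounds the degrees of surfaces and curves, and Section~\ref{s5} proves the main results.

\section*{Notation}

A $\bQ$-factorial terminalization has the same anti-canonical ring as $X$. So from now on $X$ is a $\bQ$-factorial terminal weak $\bQ$-Fano $3$-fold.

\begin{center}
\begin{tabular}{ll}
\hline
$A=-K_X$ & also denotes its pullback to any model of $X$\\
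$v=A^3$ & the volume\\
$P_{-j}=h^0(X,jA)$ & the $j$-th anti-plurigenus\\
$m_0$ & the least $j$ with $P_{-j}\geq2$\\
$B_X=\{(b_i,r_i)\}$ & Reid's basket, with $0<b_i\leq r_i/2$\\
$t=m+1,\ \mu=\lfloor t/2\rfloor$ & constants attached to a fixed $m\geq3$\\
\hline
\end{tabular}
\end{center}

\section{Preliminaries}\label{s2}

\subsection{Pencils and generic points}

A \emph{pencil} is a dominant map $X\dashrightarrow\bP^1$ with irreducible general fiber. We take a resolution $\pi\colon W\to X$ on which it is a morphism, and denote a general fiber by $T$. The pencil has \emph{cost at most $c$} if $cA-T$ is $\bQ$-linearly equivalent to an effective $\bQ$-divisor. Since $h^1(\OO_X)=0$, Stein factorization produces from $|m_0A|$ a pencil with $|m_0A-\pi_*T|\neq\emptyset$. Its cost is at most $m_0$.

Fix a countable algebraically closed field $k_0\subset\bC$ over which $X$ and generators of its class group are defined. A point is \emph{generic} over a field $k$ if it lies on no proper subvariety defined over $k$. A prime divisor through a generic point of $X$ moves in its linear system. A rational curve $C$ through such a point has $A\cdot C\geq-K_W\cdot C\geq2$.

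We call $x,y$ a \emph{bad pair} if they are distinct, each is generic over $k_0$, and every section of $mA$ vanishing at one of them vanishes at the other. If $\varphi_{-m}$ is not birational, then a bad pair exists.

\subsection{Riemann--Roch and baskets}

Let $D$ be a Weil divisor on a projective $\bQ$-factorial terminal $3$-fold $Y$ with $\chi(\OO_Y)=1$. Add Reid's formulas \cite{YPG} for $D$ and $-D$ and use Serre duality. This gives integers $0\leq c_i<r_i$, indexed by the basket of $Y$, such that
\begin{equation}\label{RR}
\chi(D)-\chi(K_Y+D)=2-\frac12K_Y\cdot D^2-\sum_i\frac{c_i(r_i-c_i)}{2r_i}.
\end{equation}

For $X$ put $\sigma=\sum b_i$ and $\sigma'=\sum b_i^2/r_i$. By \cite{YPG,KMMT},
\begin{equation}\label{basic}
v=2P_{-1}+\sigma-\sigma'-6,\qquad \sigma=10-5P_{-1}+P_{-2},\qquad \sum\Big(r_i-\frac1{r_i}\Big)\leq24.
\end{equation}
A pair $(b,r)$ with $\frac1{s+1}\leq\frac br\leq\frac1s$ is a sum of copies of $(1,s)$ and $(1,s+1)$. These summands, which we call \emph{entries}, form the initial basket of \cite{CC08}. Let $n_s$ be the number of entries $(1,s)$, and let $\sigma_5=\sum_{s\geq5}n_s$. Let $\epsilon_5\geq0$ be the number of copies of $(2,5)$ that appear when the slope $\frac25$ is also used in this decomposition. By \cite{CC08} (see also \cite[\S3]{CJ16}),
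\begin{equation}\label{CC}
\begin{aligned}
n_2&=5-6P_{-1}+4P_{-2}-P_{-3},\\
n_3&=4-2P_{-1}-2P_{-2}+3P_{-3}-P_{-4},\\
\epsilon_5&=2+P_{-2}-2P_{-4}+P_{-5}-\sigma_5,\\
2\sigma_5-n_5&=3P_{-1}+P_{-2}-P_{-3}-P_{-4}-P_{-5}+P_{-6}.
\end{aligned}
\end{equation}

\subsection{Auxiliary results}

The following facts come from \cite{CC08,CJ16}. Parts (2) and (3) can be read from \cite[Proposition 2.2 and Appendix]{JZ}.

\begin{prop}\label{known}
\begin{enumerate}
\item We have $v\geq\frac1{330}$, $m_0\leq8$, and $P_{-j}>0$ for all $j\geq6$.
\item Suppose $P_{-2}=0$. Then $v\leq\frac15$. Moreover $v\leq\frac1{10},\frac1{18},\frac1{42}$ if $m_0\geq5,6,7$ respectively. If $v>\frac1{42}$, then $P_{-4},P_{-5}>0$.
\item If $P_{-1}=0$ and $P_{-2}=P_{-4}=1$, then $v\leq\frac2{35}$ and $m_0\leq6$.
\end{enumerate}
\end{prop}

\begin{lem}\label{m0}
If $v>V_m$, then $m_0\leq\mu$ and $P_{-(m-m_0)}>0$.
\end{lem}

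\begin{proof}
For the first claim we must show that $m_0=3,4,5,6,7,8$ implies
\[
v\leq\tfrac23,\ \tfrac14,\ \tfrac16,\ \tfrac2{21},\ \tfrac1{16},\ \tfrac1{20}
\]
respectively. By Proposition~\ref{known}(2) we may assume $P_{-2}=1$. Note that $\sum r_i\leq24+\sum 1/r_i\leq24+\sigma'$. The lower bounds for $\sigma'$ below come from applying the Cauchy--Schwarz inequality to parts of $B_X$.

\medskip
\textbf{Case 1.} $P_{-1}=1$.

Here $\sigma=6$, $v=2-\sigma'$ and $\sum r_i\leq25$. From $r^2-7br+13b^2\geq1$ we get $13(\sigma-\sigma')\leq6\sigma+24$. Hence $v\leq\frac8{13}$.

If $m_0\geq4$, then $n_2=2$. The pairs with $b_i/r_i>\frac13$ add up to $(2+k,4+3k)$ for some $0\leq k\leq4$. So
\[
\sigma'\geq\frac{(2+k)^2}{4+3k}+\frac{(4-k)^2}{21-3k}>\frac74.
\]

If $m_0\geq5$, the entries are $2\times(1,2)$, $2\times(1,3)$, $(1,s_1)$, $(1,s_2)$, where $4\leq s_1\leq s_2$ and $s_1+s_2\leq15$.

Suppose $s_1\geq5$. Then $v\leq2-\frac{16}{10}-\frac4{15}=\frac2{15}$. If $m_0\geq6$, then $\epsilon_5=0$, so $v\leq2-\frac53-\frac4{15}=\frac1{15}$. In that case $v>0$ forces $n_5\leq1$, so $P_{-6}=3-n_5\geq2$ and $m_0=6$.

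Suppose $s_1=4$. Then $\sigma'<2$ forces $s_2\geq5$ and $(1,s_2)\in B_X$. Hence $v\leq2-\frac{25}{14}-\frac1{11}<\frac16$. If $m_0\geq6$, then $\epsilon_5=1$, and the rest of $B_X$ is one of
\begin{gather*}
\{(1,2),(2,5),(1,3),(1,4)\},\quad\{(1,2),(3,8),(1,4)\},\quad\{(3,7),(1,3),(1,4)\},\\
\{(1,2),(2,5),(2,7)\},\quad\{(3,7),(2,7)\}.
\end{gather*}
Accordingly $v+1/s_2=\frac7{60},\frac18,\frac{11}{84},\frac9{70},\frac17$. We have $s_2\leq11$, and $s_2\leq10$ in the last case. Thus $v<\frac1{20}$.

\medskip
\textbf{Case 2.} $P_{-1}=0$.

Here $\sigma=11$, $v=5-\sigma'$ and $\sum r_i\leq28$. From $r^2-5br+7b^2\geq1$ we get $7(\sigma-\sigma')\leq2\sigma+24$. Hence $v\leq\frac47$. By Proposition~\ref{known}(3), it remains to show that $P_{-3}\leq1$ implies $v\leq\frac14$.

There are $2+P_{-3}$ entries other than $(1,2)$, and
\[
v+\frac12=\sum_i\frac{b_i(r_i-2b_i)}{2r_i}.
\]
A pair with $b_i/r_i\geq\frac14$ contributes at most $\frac14$ for each of its entries $(1,3)$ or $(1,4)$. If $P_{-3}=0$, the indices of the two entries add up to at most $10$. Then $v+\frac12\leq\frac14+\frac5{14}$, that is, $v\leq\frac3{28}$.

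If $P_{-3}=1$, the three indices add up to at most $12$. We are done unless they are $(3,3,5)$, $(3,3,6)$ or $(3,4,5)$. In these cases \eqref{basic} gives $\sum1/r_i\geq3,4,4$. So $B_X$ contains at least $5,7,7$ copies of $(1,2)$. In the first two cases $\sigma'\geq\frac52+\frac{25}{12}+\frac15$ and $\sigma'\geq\frac72+\frac98+\frac16$. In the third, either there are eight copies and $\sigma'\geq4+\frac9{12}$, or $B_X=\{7\times(1,2),(2,5),(1,4),(1,5)\}$. In all cases $\sigma'\geq\frac{19}4$.

\medskip
For the second claim we may assume $P_{-1}=0$. Since $3b(r-b)\leq r^2-1$, \eqref{basic} gives $v\leq2$. So $m\geq4$ and $j=m-m_0\geq\lfloor m/2\rfloor\geq2$. We are done if $P_{-2},P_{-3}>0$. This holds when $P_{-2}\geq2$, because $n_2\leq\sigma$ gives $P_{-3}\geq3P_{-2}-5$. In the remaining cases $v\leq\frac15$, so $j\geq4$. If $v\leq\frac1{12}$, then $j\geq6$. If $v>\frac1{12}$, then $P_{-4},P_{-5}>0$. This follows from Proposition~\ref{known}, together with $P_{-5}\geq2P_{-4}-3$ when $P_{-2}=1$.
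\end{proof}

\section{Criteria for separating points}\label{s3}

\subsection{A criterion on surfaces}

The next lemma is a version of Reider's theorem \cite{Reider} for $\bQ$-divisors. Results of this kind are due to Ma\c{s}ek \cite{Masek} and Langer \cite{Langer}. We include the argument for the form we need.

\begin{lem}\label{reider}
Let $T$ be a smooth projective surface and $L$ a nef $\bQ$-divisor with $L^2>9$ whose fractional part has simple normal crossing support. Let $x\neq y$ be points generic over an algebraically closed field of definition. Suppose that $|K_T+\lceil L\rceil|$ does not separate them. Then there are irreducible curves $C_x\ni x$ and $C_y\ni y$, possibly equal, such that $L\cdot(C_x\cup C_y)<3$. Each is a smooth fiber of a fibration of $T$.
\end{lem}

\begin{proof}
The Cayley--Bacharach property gives a locally free extension of $I_{x,y}(\lceil L\rceil)$ by $\OO_T$. Take a Galois Kawamata cover $p\colon T'\to T$ of degree $N$, over the field of definition, such that $p^*L$ is integral. Let $Z=p^{-1}\{x,y\}$. Pulling back, we get an equivariant locally free extension of $I_Z(p^*L)$ by $\OO_{T'}$ with $c_1^2=NL^2>8N=4c_2$.

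By Bogomolov's theorem it has a unique maximal destabilizing subsheaf $\OO(p^*L-G)$. The divisor $G$ is effective, invariant, and contains $Z$. It satisfies
\[
(p^*L-G)\cdot G\leq2N,\qquad (p^*L-2G)\cdot p^*L\geq0.
\]
Put $l=p^*L\cdot G/N$. By the Hodge index theorem $l-l^2/L^2\leq2$. Since $l\leq L^2/2$ and $L^2>9$, we get $l<3$. By invariance $G\geq p^*(C_x\cup C_y)$ for some curves through $x$ and $y$. These curves move, and the Hodge index theorem shows that their self-intersections are $0$.
\end{proof}

\subsection{Initial forms along a curve}

\begin{setting}\label{set}
Let $x,y$ be a bad pair on a fiber $T\subset W$ of a pencil, where $W$ and the pencil are defined over $k_0$. Suppose that both points lie on a fiber $C$ of a fibration of $T$. Put
\[
\zeta=A\cdot C,\qquad\gamma=2/\zeta,
\]
and assume $\gamma<t$. The curve $C$ is defined over an algebraically closed field $k_1$ of transcendence degree $2$ over $k_0$. So $x$ and $y$ are generic on $C$ over $k_1$. The normal bundle of $C$ in $W$ has degree $0$ and $C$ moves in a covering family. Hence this bundle is trivial.

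\emph{Coordinates} are regular parameters $z_1,z_2$ of $\OO_{W,C}$, defined over $k_1$, such that $z_2$ induces a global section of the conormal bundle. They generate the ideal of $C$ at $x$ and $y$. For real $\rho\geq1$ let $\nu_\rho$ be the monomial valuation with weights $(\rho,1)$. A section of a Cartier multiple of $A$ has an initial form $\sum g_\alpha z_1^{\alpha_1}z_2^{\alpha_2}$, whose coefficients $g_\alpha\in\bC(C)$ are regular at $x$ and $y$. For its divisor $D$, let $I_\rho(D)$ be the convex hull of the exponents $\alpha$ that occur, and put
\[
h_\rho(D)=\min_\alpha\min\{\operatorname{ord}_xg_\alpha,\operatorname{ord}_yg_\alpha\}.
\]
We extend these notions to $\bQ$-divisors by scaling. Then $I_\rho$ is additive and $h_\rho$ is superadditive. When $z_1$ is an equation of $T$ we also allow $\rho=\infty$, meaning the lexicographic order with $\alpha_1$ first.

Let $\DD$ be the set of effective $D\sim_\bQ cA$ with $c<t$. Let $\Delta_\rho\subset\mathbb R^3$ be the closure of
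\[
\{(\alpha,h)\mid \alpha\in I_\rho(D),\ h\leq h_\rho(D)\text{ for some }D\in\DD\}.
\]
This is a convex set, a variant of the bodies of \cite{LM}. The divisor $A$ is the pullback of an ample divisor by a morphism which is an isomorphism at $x$ and $y$. So $(\varepsilon,\varepsilon,\varepsilon)$ is an interior point of $\Delta_\rho$ for small $\varepsilon>0$. Also, for each rational $c>\gamma$ there is an effective
\begin{equation}\label{D0}
D_0\sim_\bQ cA\quad\text{with}\quad C\not\subset\operatorname{Supp}D_0,\quad h_\rho(D_0)>1.
\end{equation}
\end{setting}

Let $\rho=p/q$ in lowest terms. Over the algebraic closure of $\bC(C)$, an initial form is a product of powers of $z_1$, $z_2$ and binomials $z_1^q-gz_2^p$.

\begin{lem}\label{critical}
Let $\rho$ be rational. Suppose that $D\in\DD$ has $\nu_\rho(D)=\rho+1$ and $h_\rho(D)>1$. Then exactly one factor of the initial form of $D$ has exponent greater than $1$. This factor is defined over $k_1(C)$ and does not depend on $D$. If $\rho\notin\bZ$, it is $z_1$ or $z_2$.
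\end{lem}

We call it the \emph{critical factor} at $\rho$.

\begin{proof}
Let $E$ be the divisor of the $(p,q)$-weighted blow-up along $C$. Its log discrepancy is $p+q$, and the factors correspond to curves on $E$ that dominate $C$. Suppose that all factors whose curves are defined over $k_1$ have exponent at most $1$. We show that $x$ and $y$ are then separated.

Take an effective $D_1$, $\bQ$-linearly equivalent to a multiple of $A$, with $\nu_\rho(D_1)=\rho+1$ and with the single factor $z_1^q-\lambda z_2^p$, where $\lambda\in\bC\setminus k_1$. Replace $D$ by $(1-\varepsilon)D+\varepsilon D_1$. The exponents in question are now less than $1$. Write $D\sim_\bQ cA$.

For $N$ sufficiently divisible, take a log resolution $\psi\colon W'\to W$ over $k_1$ on which $E$ appears and
\[
|N(cA-(p+q)E)|=|M|+F
\]
with $|M|$ free. The divisor $D$ shows that $E\not\subset\operatorname{Supp}F$. Put
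\begin{align*}
G&=tA-(p+q)E-F/N\sim_\bQ M/N+(t-c)A,\\
B&=\psi^*(\lceil tA\rceil-tA)+F/N+(p+q-1)E-K_{W'/W}.
\end{align*}
Then $G$ is nef and big, and $K_{W'}+E+\lceil G\rceil=\psi^*(K_W+\lceil tA\rceil)-\lfloor B\rfloor$. The fibers $F_x,F_y$ of $E\to C$ are smooth rational curves, not contained in $\operatorname{Supp}B$.

The effective divisor $D_E=(\psi^*D-(p+q)E-F/N)|_E$ contains $F_x+F_y$. Let $D_E-F_x-F_y=P+R$ be the Zariski decomposition, with nef part $P$. Varying $\lambda$ moves the horizontal part of $D_E$, so $P\cdot F_x>0$. Therefore
\[
G|_E-R-F_x-F_y\equiv P+(t-c)A|_E
\]
is nef and big.

The horizontal part of $B|_E+D_E$ is that of the different of $(W,D)$ on $E$. At a factor of exponent $e$ its coefficient is $1-(1-e)/n$, where $n=q,p,1$ for $z_1$, $z_2$ and a binomial respectively. All components of $B|_E+R$ are defined over $k_1$, since those of $R$ are negative curves. So the horizontal coefficients of $B|_E+R$ are less than $1$. Hence $K_E+\lceil G|_E-R\rceil$ has non-negative degree on $F_x$.

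By Kawamata--Viehweg vanishing on the surface $E$, this divisor has a section that is non-zero on $F_x$ and zero on $F_y$. By vanishing on $W'$, the section lifts to $K_{W'}+E+\lceil G\rceil$. It descends to a section of $mA$ vanishing at $y$ but not at $x$. This is a contradiction.

So some factor defined over $k_1$ has exponent greater than $1$. The factors have weights $p$, $q$ or $pq$, and the total weight is $p+q$. Hence this factor is unique, and in particular defined over $k_1(C)$. It is not a binomial if $q\geq2$. Finally, the divisors $D$ in the statement form a convex set on which the exponents are affine functions. So the factor is constant on this set.
\end{proof}

\subsection{Volume estimates}

Call $w=(w_1,w_2,w_3)$ a \emph{weight at $\rho$} if $w_1+w_2+w_3=t$, $w_3\geq0$, and
\begin{equation}\label{weight}
w_1\alpha_1+w_2\alpha_2+w_3h_\rho(D)\leq c
\end{equation}
for every effective $D\sim_\bQ cA$ and every $\alpha\in I_\rho(D)$. A plane through $(1,1,1)$ that misses the interior of $\Delta_\rho$ defines a weight. For finite $\rho$ put
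\[
\tau_\rho=\sup\{\nu_\rho(D)/\rho\mid 0\leq D\sim_\bQ A\}.
\]
This function is continuous, since $\tau_\rho$ is non-increasing and $\rho\tau_\rho$ is non-decreasing.

\begin{lem}\label{count}
Let $w$ be a weight at $\rho$. Then $w_3\leq\gamma$, and the following hold.
\begin{enumerate}
\item If all $w_i>0$, then $v\leq2/(w_1w_2w_3)$. If $\rho=\infty$ and $w_2,w_3>0$, then $A^2\cdot T\leq2/(w_2w_3)$.
\item Let $\rho<\infty$, $w_1\geq0$ and $w_2>0$. Then
\[
v\leq6\iint\min\Big\{\eta,\ \frac{2(1-w_1\alpha_1-w_2\alpha_2)}{w_3}\Big\}\,d\alpha,
\]
over the region $0\leq\alpha_1\leq\tau_\rho$, $\alpha_2\geq0$, $w_1\alpha_1+w_2\alpha_2<1$. Here $\eta=\infty$ in general. We may take $\eta=\zeta$ if $\rho=1$, or if the initial form of $T$ is a multiple of $z_1$.
\item If $\rho<\infty$ and $w_1<0$, then $(0,w_1+w_2,w_3)$ is also a weight.
\end{enumerate}
\end{lem}

\begin{proof}
The bound $w_3\leq\gamma$ follows from \eqref{D0}.

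Filter $H^0(NA)$ by $\nu_\rho$, and filter each graded piece by $h_\rho$. The piece with $h_\rho=j$ embeds into two copies of a space of polynomials in $z_1,z_2$, by taking the terms of order $j$ at $x$ and at $y$. So $h^0(NA)$ is at most twice the number of triples $(\alpha,j)\in\bZ_{\geq0}^3$ that occur. Each of them satisfies $w\cdot(\alpha,j)\leq N$, and $\alpha_1\leq N\tau_\rho$ if $\rho<\infty$. This gives the bounds for $v$ with $\eta=\infty$. For $\rho=\infty$, the triples with $\alpha_1=0$ bound the restricted volume of $A$ on $T$, which is $A^2\cdot T$.

In the two special cases of (2), $\nu_\rho$ is monomial for the flag $C\subset T\subset W$. The coefficient of the term with the least power of the equation of $T$ is then a section of a line bundle of degree $N\zeta$ on $C$. Hence $2j\leq N\zeta$.

For (3) we differentiate in a family, following the idea of \cite{EKL}. Spread $(C,z_1,z_2)$ out to a covering family over $k_0$, in which the given data lie over a generic point $o$. The sections of $NA$ with $\nu_\rho\geq u$ form a vector bundle near $o$. So a section $s$ with $\nu_\rho(s)=u$ and initial form $f$ extends to a family of such sections.

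The tangent space at $o$ surjects onto the sections of the normal bundle. So there is a tangent vector $\partial$, defined over $k_1$, with $\partial z_2|_C=0$ and $g=\partial z_1|_C\neq0$. If $\partial f/\partial z_1\neq0$, then $\partial s\in H^0(NA)$ has initial form $g\,\partial f/\partial z_1$. Since $g$ is a unit at $x$ and $y$, $h_\rho$ does not decrease. Repeating this turns any exponent $(\alpha_1,\alpha_2)$ into $(0,\alpha_2)$. Thus \eqref{weight} remains true with $w_1$ replaced by $0$, and (3) follows.
\end{proof}

\section{Degrees of moving surfaces and curves}\label{s4}

\subsection{Surfaces in a pencil}

The use of Reid's formula to control pencils goes back to Alexeev \cite{Ale}; see also \cite[\S3]{CJ16}. Here it is applied after a minimal model program.

\begin{thm}\label{surface}
Let $S$ be a general member of a pencil on $X$, and put $d=A^2\cdot S$. Then $d\geq\min\{v,\frac12\}$. If $v>2$, then $d>\frac7{10}$.
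\end{thm}

\begin{proof}
Assume $d<v$, and put $e=A\cdot S^2$. The Hodge index theorem gives $e\leq d^2/v<d$. Both claims follow if $e\geq\frac12$, and both follow if $d+e\geq1$. So we assume $e<\frac12$ and prove $d+e\geq1$.

Run an $S$-MMP over the anti-canonical model, and then an $S$-MMP with scaling of $A$. Since $S$ moves, all steps are flops or $K$-flips. We reach a $\bQ$-factorial terminal $3$-fold $X'$ of Fano type on which the transform $S'$ is nef. On a common resolution, the pullback of $S$ is that of $S'$ plus an effective exceptional divisor. As $A$ and $S'$ are nef, this gives $e':=-K_{X'}\cdot S'^2\leq e$.

By vanishing, $\chi(S')=h^0(S)\geq2$. Also
\[
\chi(K_{X'}+S')=\chi(\OO_{S'})-1\leq h^2(\OO_{S'})=h^0(S-A)=0,
\]
because $d<v$. Each non-zero term $c_i(r_i-c_i)/r_i$ is at least $\frac12$. So \eqref{RR} and $e'<\frac12$ force $e'=0$. Since $S'$ is semiample and $-K_{X'}$ is big, $S'$ is a general fiber of a morphism $X'\to\bP^1$. It is smooth. Its anti-canonical divisor is nef and big because $-K_{X'}$ is movable and big. Thus $K_{S'}^2\geq1$.

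We may assume that $W$ dominates $X'$. Then $T\to S'$ is a sequence of blow-ups of points $p_i$, with total exceptional classes $e_i$. Write
\[
A|_T\equiv-K_{S'}-\sum a_ie_i,\qquad K_{W/X}|_T=\sum(1-a_i)e_i\geq0.
\]
As $A$ is nef, $a_i\geq\sum a_j\geq0$, where the sum is over the points $p_j$ proximate to $p_i$. It follows that $0\leq a_i\leq1$. Adjunction on the normalization of $S$ gives $A\cdot K_T\leq e-d$. Hence
\[
\sum a_i(1-a_i)\leq e,\qquad d\geq1-\sum a_i^2.
\]
It is therefore enough to show that all $a_i\leq\frac12$.

Suppose not, and choose $p_i$ with $a_i>\frac12$ and with no such point infinitely near to it. All predecessors of $p_i$ have $a_j>\frac12$. By the proximity inequalities, the chain ending at $p_i$ has no satellite points. So the strict transform $F$ of the $i$-th exceptional curve has coefficient
\[
\sum_{\text{chain}}(1-a_j)\leq2e<1
\]
in $K_{W/X}|_T$. A divisor of discrepancy less than $1$ over $X$ is centered at a point, so $A\cdot F=0$. This says that $a_i$ is the sum of the $a_j$ at the proximate points, each of which is at most $\frac12$. Then $e\geq a_i(1-a_i)+a_i/2\geq\frac12$, a contradiction.
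\end{proof}

\subsection{Elliptic curves}

The next lemma compares the volume of $X$ with local volumes of valuations, in the spirit of \cite{Liu}.

\begin{lem}\label{elliptic}
Assume $v>V_m$. Let $C\subset W$ be a smooth general member of a covering family of curves with $K_W\cdot C=0$. Then $\zeta=A\cdot C$ is at least $1,\frac34,\frac23$ for $m=3,4,5$ respectively. It is at least $2/\lceil2m/3\rceil$ for $m\geq6$.
\end{lem}

\begin{proof}
Suppose that $\zeta$ is smaller than stated. Write $\zeta=K_{W/X}\cdot C=\sum\theta_i$ as a sum of positive local intersection numbers. Since $\zeta<1$, each comes from a branch of $\pi(C)$ at a point $P_i$ of some index $r_i\geq2$, and $\theta_i=k_i/r_i$ with $0<k_i<r_i$. Put $\kappa_i=k_i/(r_i-1)\leq1$. We claim that
\begin{equation}\label{local}
v\leq\sum\lambda_i^3\theta_i\kappa_i\qquad\text{whenever }\lambda_i>0\text{ and }\sum\lambda_i\theta_i=\zeta.
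\end{equation}

Fix a branch and drop the index $i$. By the classification of terminal singularities \cite{Mori,YPG}, the index one cover of $P$ is a hypersurface $\{F=0\}\subset\bC^4$. Normalize characters modulo $r$ so that local sections of $A$ have character $1$. The coordinates then have characters $(1,a,-a,e)$ with $a$ prime to $r$. Here $e=0$, except that $e=2$ for type $cAx/4$.

Give a coordinate of character $l$ the least positive weight congruent to $l\theta$ modulo $\bZ$. Its order along the branch is at least this weight. Moreover, $F$ contains a monomial whose weight equals that of the last coordinate. This monomial is $xy$ for type $cA/r$ (quotient points included), a cubic monomial for $cD/3$, and the square of a coordinate for the other types. Let $a'\in\{1,\dots,r-1\}$ be the residue of $ka$. Asking a section of $jA$ to have weight greater than $j\lambda\theta$ at $P$ therefore imposes at most
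\[
\frac{j^3}{6}\cdot\frac{\lambda^3k^2}{ra'(r-a')}+o(j^3)\leq\frac{j^3}6\lambda^3\theta\kappa+o(j^3)
\]
conditions. A section satisfying these conditions for all $i$ vanishes on every general member of the family, so it is zero. This proves \eqref{local}.

Take all $\lambda_i=1$. For $m=3$ we get $v<1$. For $m\geq6$ put $b=\lfloor m/3\rfloor$. Then $\theta_i<1/b$, so $\kappa_i\leq1/b$ and $v\leq\zeta/b<V_m$.

Let $m=4$ (resp.\ $m=5$). If no $(k_i,r_i)$ equals $(1,2)$ or $(2,3)$, then all $\kappa_i\leq\frac67$ (resp.\ $\frac34$), and again $v<V_m$. Otherwise we may assume $\theta_1\in\{\frac12,\frac23\}$ and $\kappa_1=1$. Note that $\theta_1\leq V_m$. Put $\theta'=\zeta-\theta_1<\frac14$. Then $r_i\geq5$ for $i>1$, so $\sum_{i>1}\theta_i\kappa_i\leq\frac54\theta'^2$. Take $\lambda_1=1-\theta'/(2\theta_1)$ and $\lambda_i=\frac32$ for $i>1$. We obtain
\[
v\leq\theta_1-\tfrac32\theta'+6\theta'^2\leq V_m.
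\]
Each case contradicts $v>V_m$.
\end{proof}

\section{Proof of the main results}\label{s5}

Until the last subsection we assume that $v>V_m$ and that $x,y$ is a bad pair.

\subsection{Constants}

Put $b=\lfloor m/3\rfloor$ and $Q=2/V_m$. Thus $Q=1$ for $m=3$, and $Q=b(m-b)\leq2m^2/9$ otherwise. Define $\delta,a,\gamma_0,\gamma_1$ by the following table.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
m&\delta&a=\delta/V_m&\gamma_0&\gamma_1\\ \hline
3&7/10&7/20&3/2&2\\
4&1/2&3/4&9/4&8/3\\
5&1/2&1&2&3\\
\geq6&V_m&1&m-\mu&m-b
\end{array}
\]
By Theorem~\ref{surface}, $A^2\cdot T\geq\delta$ for every pencil. We have
\begin{align}
w(t-w)^2&\geq9Q/2&&\text{for }t-3/\sqrt\delta\leq w\leq\mu,\label{n1}\\
t-s-2/(\delta s)&\geq a&&\text{for }2(t-\mu)/3\leq s\leq\gamma_1.\label{n2}
\end{align}
It suffices to check the endpoints. For \eqref{n1}, use $t-3/\sqrt\delta\geq a$ and $\mu(t-\mu)^2\geq t^3/8\geq9Q/2$. For \eqref{n2} with $m\geq5$, use $s+Q/s\leq m$ on $[b,m-b]$.

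For $\gamma\in(\gamma_0,\gamma_1]$ define $\beta$ as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccccc}
m&3&4&5&6&6&7&7&\geq8\\ \hline
\gamma&&&&\leq\frac72&>\frac72&\leq4&>4&\\
\beta&\frac32&\frac85&2&\frac52&2&3&2&b
\end{array}
\]
Then $\beta\leq\min\{\mu,\gamma\}$. For $s=\mu$ and for all $s\in[\gamma_0,\gamma]$ we have
\begin{equation}\label{n3}
\beta s(t-\beta-s)\geq Q,\qquad\beta s(t-s)\geq3Q,\qquad\beta\gamma t\geq6Q.
\end{equation}
For $m\leq7$ this is again a check at the endpoints. For $m\geq8$ it follows from $3\leq b+1\leq s\leq m-b\leq2t/3$ and $\gamma\geq4$.

\subsection{The curve attached to a pencil}

Call a pencil \emph{admissible} if it is defined over $k_0$, has cost at most $\mu$, and has $x$ and $y$ on the same fiber $T$.

\begin{prop}\label{curve}
For an admissible pencil and a suitable $W$, there is a non-rational curve $C$ as in Setting~\ref{set} with $\gamma_0<\gamma\leq\gamma_1$. If the pencil has cost at most $c\leq\mu$, then
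\begin{equation}\label{fail}
c\gamma(t-c-\gamma)<Q.
\end{equation}
\end{prop}

\begin{proof}
\textbf{Step 1.} We find a divisor on $T$ to which Lemma~\ref{reider} applies.

Let $\phi(u)$ be the square root of the restricted volume of $A-uT$ on $T$, for $u\geq0$ such that $A-uT$ is big. This range contains $[0,1/\mu)$. By \cite[Theorem 4.26]{LM} and the Brunn--Minkowski inequality, $\phi$ is concave, $\phi(0)^2=A^2\cdot T$, and $v=3\int\phi^2$. Let $\kappa(1-wu)\geq\phi(u)$ be a supporting line at $u=1/t$. Then $\kappa\geq\sqrt\delta$ and $w\leq\mu$. If $\kappa(t-w)\leq3$, then $w\geq t-3/\sqrt\delta>0$, and \eqref{n1} gives
\[
v\leq\frac{\kappa^2}w\leq\frac9{w(t-w)^2}\leq V_m.
\]
So the restricted volume of $tA-T$ on $T$ exceeds $9$.

Restricted volumes are limits of the volumes of moving parts \cite[Theorem 2.13]{ELMNP}. Hence, for $N$ sufficiently divisible and after blowing up $W$ over $k_0$, we have $|N(tA-T)|=|M|+F$ with $|M|$ free and birational, and
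\[
L=(tA-T-F/N)|_T\sim_\bQ M|_T/N\quad\text{satisfies}\quad L^2>9.
\]
We may assume that all fractional parts have simple normal crossing support. By Kawamata--Viehweg vanishing, for $j\geq m$ the sections of $K_T+\lceil L+(j-m)A|_T\rceil$ lift to sections of $jA$.

Lemma~\ref{reider} now gives curves $C_x$ and $C_y$. Let $C$ be either one, and put $l=L\cdot C<3$ and $\zeta=A\cdot C$. Since $|N(t-\mu)A|$ is free and the cost is at most $\mu$,
\begin{equation}\label{lz}
l\geq(t-\mu)\zeta\geq t\zeta/2.
\end{equation}
In particular $\zeta<2$, so $C$ is not rational.

\medskip
\textbf{Step 2.} We show that $\gamma=2/\zeta\leq\gamma_1$ and that $C_x=C_y$.

If $g(C)=1$, then $K_W\cdot C=0$, and Lemma~\ref{elliptic} gives $\gamma\leq\gamma_1$.

Let $g(C)\geq2$. The divisor $L-uC$ is big for $0\leq u\leq9/(2l)$. So the nef part $P$ of $L-C$ is big, and $P\cdot C\geq l(1-2l/9)>0$. By vanishing on $T$, the restriction of $|jA|$ to $C$ contains a complete system $|K_C+G_j|$ with $\deg G_j\geq P\cdot C+(j-m)\zeta$. If this number exceeds $1$, the system is free, and so $j\zeta\geq4$.

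Suppose $P\cdot C\leq1$, and take the least $j$ for which the number exceeds $1$. Then $(j-t)\zeta<1$, so $t\zeta>3$. Hence $\frac32<l<3$, which gives $P\cdot C>1$ after all. We may therefore take $j=m$, and $\gamma\leq m/2\leq\gamma_1$.

Since $\gamma_1\leq2t/3$, \eqref{lz} gives $l\geq\frac32$ for both curves. Thus $C_x=C_y$, and we are in Setting~\ref{set}. By \eqref{lz} we also have $\gamma>2(t-\mu)/3$.

\medskip
\textbf{Step 3.} We prove \eqref{fail}.

Suppose that it fails. Let $z_1$ be an equation of $T$. If $(1,1,1)$ were an interior point of $\Delta_\infty$, some $D\in\DD$ would have exponent $(1,1)$ and $h_\infty(D)>1$. This would contradict Lemma~\ref{critical} for large $\rho$. So there is a weight $w$ at $\infty$. It satisfies $w_1\leq c$ and $w_3\leq\gamma$, hence $w_2\geq t-c-\gamma>0$.

For large $n$ divisible by $N$, the sections of $(n/N)M$ restrict to a space of dimension $n^2L^2/2+o(n^2)$ on $T$. Vanishing to order $3n/2$ along $C$ imposes at most $3n^2l/2+o(n^2)$ conditions, and $3l<L^2$. So some effective $D\sim_\bQ tA$ has $\alpha_1=1$ and $\alpha_2\geq\frac32$. This gives $w_2\leq2w_3$. Thus $(t-w_1)/3\leq w_3\leq\gamma$, and Lemma~\ref{count}(1) yields
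\[
\frac2\delta\geq w_2w_3\geq\min\Big\{\frac29(t-w_1)^2,\ \gamma(t-w_1-\gamma)\Big\}.
\]
If the first term is the smaller, then $w_1\geq t-3/\sqrt\delta$, and $w_1w_2w_3\geq Q$ by \eqref{n1}. Otherwise $w_1$ lies between $t-\gamma-2/(\delta\gamma)$ and $c$. The concave function $u\mapsto u\gamma(t-u-\gamma)$ is at least $Q$ at these two points, by \eqref{n2} and by assumption. So again $w_1w_2w_3\geq Q$. Now Lemma~\ref{count}(1) gives $v\leq V_m$, a contradiction.

Finally, $\mu s(t-\mu-s)$ is decreasing for $s\geq(t-\mu)/2$ and is at least $Q$ at $s=\gamma_0$. So \eqref{fail} with $c=\mu$ gives $\gamma>\gamma_0$.
\end{proof}

\subsection{A pencil of smaller cost}

Fix $C$ as in Proposition~\ref{curve}, and let $\beta$ be the constant attached to its $\gamma$. For given coordinates and finite $\rho\geq1$, consider the condition
\begin{equation}\tag{$*_\rho$}
\text{the ray }\{(1-u,\,1+\rho u,\,1)\mid u\geq0\}\text{ misses the interior of }\Delta_\rho.
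\end{equation}
Let $\DD_\rho$ be the set of $D\in\DD$ with $\nu_\rho(D)>\rho+1$ and $h_\rho(D)>1$. Under $(*_\rho)$,
\begin{equation}\label{sign}
\alpha_1>\alpha_2\quad\text{for all }D\in\DD_\rho\text{ and }\alpha\in I_\rho(D).
\end{equation}
Indeed, suppose $\alpha_1\leq\alpha_2$. Move $(\alpha,h_\rho(D))$ slightly towards $(\varepsilon,\varepsilon,\varepsilon)$, then towards the point given by \eqref{D0}, and then lower $h$. This produces an interior point on the ray.

\begin{lem}\label{key}
Assume $(*_\rho)$, and assume that $\rho=1$ or $\beta\tau_\rho\geq1$. Then $\beta\tau_\rho\geq v/V_m>1$ and $\DD_\rho\neq\emptyset$.
\end{lem}

\begin{proof}
Separating the ray from $\Delta_\rho$ gives a weight with $w_1\leq\rho w_2$. Since $w_1+w_2\geq t-\gamma>0$, we have $w_2>0$. By Lemma~\ref{count}(3) we may assume $w_1\geq0$. Write $w_1=\beta\xi$ and $w_3=\theta\gamma$, so that $0\leq\theta\leq1$.

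Suppose that $\eta=\zeta$ is allowed in Lemma~\ref{count}(2). Put $e=1-w_1\alpha_1\in[0,1]$. The integral over $\alpha_2$ equals $\zeta(2e-\theta)/(2w_2)$ if $e\geq\theta$, and $\zeta e^2/(2\theta w_2)$ otherwise. In both cases it is at most
\begin{equation}\label{slice}
\frac{\theta e^2+2(1-\theta)e}{\gamma w_2}.
\end{equation}
We also have, for $0\leq u\leq1$,
\begin{equation}\label{bilinear}
\beta\gamma(t-\beta u-\theta\gamma)\geq Q\big(\theta(3-2u)+(1-\theta)(6-3u)\big).
\end{equation}
Indeed, both sides are affine in each of $u$ and $\theta$. At the four corners the inequality follows from \eqref{n3} and $\beta\leq t/2$.

We first show $w_1\leq\beta$. If $\beta\tau_\rho\geq1$, this follows from $w_1\tau_\rho\leq1$. If $\rho=1$ and $w_1>\beta$, then $w_1w_2\geq\beta(t-\beta-\theta\gamma)$. Now \eqref{slice}, and \eqref{bilinear} with $u=1$, give $v\leq2(3-2\theta)/(\gamma w_1w_2)\leq V_m$. This is impossible. So $0\leq\xi\leq1$.

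Let $J$ be the upper bound of Lemma~\ref{count}(2) with $\tau_\rho$ replaced by $1/\beta$. We claim that $J\leq V_m$. If $\eta=\zeta$ is allowed, then \eqref{slice} and \eqref{bilinear} give
\[
J\leq\frac{2\big(\theta(3-2\xi)+(1-\theta)(6-3\xi)\big)}{\beta\gamma w_2}\leq V_m.
\]
Otherwise the initial form of the smooth surface $T$ contains a power of $z_2$. Since the cost is at most $\mu$, \eqref{weight} gives $w_2\leq\mu$. As $w_3\leq\gamma$, \eqref{n3} yields
\[
\beta w_2w_3\geq\min_{s\in\{\mu,\gamma\}}\beta s(t-\beta\xi-s)\geq Q(3-2\xi).
\]
Hence $J\leq2(3-3\xi+\xi^2)/(\beta w_2w_3)\leq V_m$.

The integrand is non-increasing in $\alpha_1$, so $v\leq J\max\{1,\beta\tau_\rho\}$. This proves $\beta\tau_\rho\geq v/V_m$.

If $\DD_\rho$ were empty, the whole line containing the ray would miss the interior of $\Delta_\rho$. We could then take $w_1=\rho w_2$, so that $0<w_2\leq w_1\leq\beta$. Then $w_1w_2\geq\beta(t-\beta-w_3)$ and $t-\beta-\mu\leq w_3\leq\gamma$. By \eqref{n3} and concavity, $w_1w_2w_3\geq Q$. This contradicts Lemma~\ref{count}(1).
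\end{proof}

\begin{prop}\label{cheaper}
There is an admissible pencil of cost at most $\beta$.
\end{prop}

\begin{proof}
\textbf{Step 1.} We let $\rho$ increase from $1$ to $\infty$ while keeping $(*_\rho)$ and $\beta\tau_\rho\geq v/V_m$. The coordinate $z_1$ is changed only at integers, as in the Newton--Puiseux algorithm.

For fixed coordinates, say that $\rho$ is \emph{positive} if some $D\in\DD_\rho$ has $\alpha_1>\alpha_2$ on all of $I_\rho(D)$. Say that it is \emph{negative} if the same holds with $\alpha_1<\alpha_2$. Both conditions are open in $\rho$, because a nearby initial form is part of the given one. They exclude each other. Otherwise, at a nearby rational $\rho$, convex combinations with $D_0$ would show that both $z_1$ and $z_2$ are critical.

If $\rho\notin\bZ$ is not negative, then $(*_\rho)$ holds. For irrational $\rho$ this is clear, as each $I_\rho(D)$ is a point. For rational $\rho$, an interior point on the ray gives a divisor as in Lemma~\ref{critical} whose critical factor is not $z_1$. That factor is then $z_2$, and a slightly larger multiple of the divisor shows that $\rho$ is negative.

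If an integer $\rho\geq2$ is not negative, the critical factor, if there is one, has the form $z_1-gz_2^\rho$. We take a lift of it as the new $z_1$. This does not change $\nu_\rho$, and it makes $(*_\rho)$ true. At $\rho=1$ we likewise choose coordinates in which $z_1$ is the critical factor, if there is one.

Suppose that the hypotheses of Lemma~\ref{key} hold at an integer $k$. They do for $k=1$. Wherever they hold, $\rho$ is positive by \eqref{sign}, and $\beta\tau_\rho\geq v/V_m>1$. So they also hold at all nearby non-integers. A limit of such values is not negative and has $\beta\tau_\rho\geq v/V_m$. Therefore the hypotheses hold on $[k,k+1)$, and they hold at $k+1$ after the change of $z_1$. Step 1 follows by induction.

\medskip
\textbf{Step 2.} We construct the pencil.

The successive coordinates $z_1$ converge to a parameter $\hat z_1$ in the completion of $\OO_{W,C}$. All the valuations $\nu_\rho$ above are monomial in $\hat z_1,z_2$. By Step 1, for some large $\rho_0$ there is an effective $D\sim_\bQ\beta A$ with $\nu_{\rho_0}(D)>\rho_0+1$. By \eqref{n3}, $\beta+\gamma<t$. So we can choose $D_0$ in \eqref{D0} with $D+D_0\in\DD$.

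Whenever $\nu_\rho(D)>\rho+1$, we have $D+D_0\in\DD_\rho$, and \eqref{sign} gives $\alpha_1>1$ on $I_\rho(D)$. These $\alpha_1$ include the one-sided slopes of the piecewise linear function $\rho\mapsto\nu_\rho(D)$. So both inequalities persist for all $\rho\geq\rho_0$. Letting $\rho\to\infty$, we see that $\hat z_1$ occurs in $D$ with multiplicity greater than $1$. Hence some prime divisor $S\supset C$ has coefficient greater than $1$ in $D$.

The divisor $\pi(S)$ passes through $x$, so it moves. A general pencil in $|\pi(S)|$, defined over $k_0$, has cost at most $\beta$. Its degree on $C$ is less than $\beta\zeta=2\beta/\gamma\leq2$. Since $C$ is not rational, this degree is $0$. So $x$ and $y$ lie on the same fiber.
\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $v>V_m$ and that a bad pair exists. By Lemma~\ref{m0}, a pencil obtained from $|m_0A|$ has cost at most $\mu$, and $|mA|$ separates its general fibers. So admissible pencils exist.

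Among all admissible pencils and all curves given by Proposition~\ref{curve}, choose $C$ with $\gamma$ maximal. This is possible because $r_X\zeta$ is a positive integer. Proposition~\ref{cheaper} gives an admissible pencil of cost at most $\beta$. The curve attached to it has invariant $\gamma'\in(\gamma_0,\gamma]$, and \eqref{fail} says that
\[
\beta\gamma'(t-\beta-\gamma')<Q.
\]
This contradicts \eqref{n3}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For (1), we have $v\geq\frac1{330}>\frac1{333}=V_{55}$.

For (2), we have $v\geq1/r_X$. If $m\geq3\sqrt{r_X}+1$, then $m\geq4$ and
\[
V_m\leq\frac9{(m-2)(m+1)}<\frac1{r_X}.
\]
The hypersurfaces of Example~\ref{ex} with $m=5,6,8,11,14,17,20$ have $r_X=2,4,6,12,20,30,42$ respectively. In each case $\lceil3\sqrt{r_X}+1\rceil=m+1$, which proves optimality.
\end{proof}

\end{document}
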